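\documentclass{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal M_G}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A uniform proof of the Felder--Veselov formula]{A short uniform proof of the Felder--Veselov formula for Coxeter group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small {\bf Abstract.} Felder and Veselov expressed the standard and twisted actions of a finite Coxeter group on the total cohomology of its complexified hyperplane complement in terms of special involutions. Their proof goes through the classification. We give a short proof valid for all Coxeter groups at once, in which the case analysis is replaced by convexity and two parity arguments. The same method gives a basis of the invariant cohomology classes.}

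\section*{Introduction.}

The cohomology of the complement $\M$ of the complexified mirrors of a finite Coxeter group $G$ was determined by Arnol'd \cite{Arnold} for the symmetric groups and by Brieskorn \cite{Brieskorn} in general. Its total dimension is $|G|$, but it is usually not the regular representation. The characters were computed for the Weyl groups, type by type, by Lehrer \cite{L1,L2} and by Fleischmann and Janiszczak \cite{FJ1,FJ2}. In 2003 Felder and Veselov \cite{FV} found one formula covering all the cases.

Let $G$ be a finite reflection group in a Euclidean space $V$, not necessarily irreducible, and let $R$ be its root system. An involution $\sigma\in G$ (we allow $\sigma=1$) has eigenspaces $V_1=V^-(\sigma)$ and $V_2=V^+(\sigma)$, with eigenvalues $-1$ and $1$. Put $R_j=R\cap V_j$, and write $\alpha_j$ for the projection of a root $\alpha$ to $V_j$. The involution is called {\it special} if for every $\alpha\in R$ either $\alpha_1$ is proportional to a root in $R_1$ or $\alpha_2$ is proportional to a root in $R_2$. Let $X_G$ be a set of representatives of the conjugacy classes of special involutions, and let $\rho$ be the regular representation. The formula is the following equality of virtual representations (cohomology is taken with complex coefficients):
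\begin{equation}\label{F1}
H^*(\M)=\sum_{\sigma\in X_G}\bigl(2\Ind_{\langle\sigma\rangle}^G(1)-\rho\bigr).
\end{equation}
In the {\it twisted} action the odd elements of $G$, those of determinant $-1$, are composed with complex conjugation. The resulting representation is
\begin{equation}\label{F2}
H^*_\epsilon(\M)=\sum_{\sigma\in X^\epsilon_G}\bigl(2\Ind_{\langle\sigma\rangle}^G(1)-\rho\bigr),
\end{equation}
where $X_G^\epsilon$ consists of the even elements of $X_G$.

Two steps of the proof in \cite{FV} are checked case by case. These are the vanishing of the character on the non-special involutions (Proposition 9 there, with a reference to \cite{FJ2} for the exceptional Weyl groups) and the description of the centralisers of the special ones (Proposition 10). The later work on special involutions by Pfeiffer and R\"ohrle \cite{PR} and by Douglass, Pfeiffer and R\"ohrle \cite{DPR1,DPR2} also relies on the classification, and we know of no earlier proof of (\ref{F1}) and (\ref{F2}) which avoids it.

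The proof given here uses no list of groups or of involutions. We begin as in \cite{FV}: by the Lefschetz formula, the character of $\sigma$ is the Euler characteristic of a fixed set. This set consists of copies of a convex cone from which some subspaces of codimension two are removed, and $\sigma$ is special exactly when nothing is removed. Our main observation is that {\it the removed subspaces have a common point inside the cone, and all their intersections have even codimension}. So as soon as anything is removed the Euler characteristic is zero, because it is zero for odd-dimensional spheres.

The next three sections contain the whole proof. The last two give applications.

\section*{Characters and fixed sets.}

We write $\chi$ and $\chi_\epsilon$ for the characters of $H^*(\M)$ and $H_\epsilon^*(\M)$, $e$ for the Euler characteristic, and $\bar g$ for the map $z\mapsto g\bar z$. We use the following classical facts.

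\begin{enumerate}
\item[(a)] A finite reflection group acts simply transitively on its chambers. Every positive system of roots contains a unique simple system, which is a basis of the span of the roots \cite[Ch.~1]{Hum}.
\item[(b)] The algebra $H^*(\M)$ is generated by the classes $\omega_\alpha$ of the forms $d\log(\alpha,z)$, $\alpha\in R$ \cite{Brieskorn}.
\item[(c)] For $f=g$ or $f=\bar g$, the number $\sum_k(-1)^k\tr(f^*|H^k(\M))$ is the Euler characteristic of the fixed set of $f$ in $\M$. This is the Lefschetz formula for maps of finite order (see \cite{Brown}). It applies because the semialgebraic set $\M$ has a finite simplicial complex as an equivariant deformation retract.
\end{enumerate}

Note that $G$ acts freely on $\M$. Indeed, if $g$ fixes $u+iv\in\M$ with $u,v\in V$, then it fixes $u+tv$ for all real $t$. For generic $t$ this point lies in a chamber, so $g=1$.

\begin{proposition}\label{lef}
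The character $\chi(g)$ is the Euler characteristic of the fixed set of $\bar g$ in $\M$, and it vanishes unless $g^2=1$. The twisted character $\chi_\epsilon(g)$ equals $\chi(g)$ for even $g$ and $0$ for odd $g$.
\end{proposition}

{\bf Proof.} The sum of $d\log(\alpha,z)$ and its conjugate is the exact form $d\log|(\alpha,z)|^2$. Hence by (b) complex conjugation acts on $H^k(\M)$ as $(-1)^k$, and the first claim is (c) for $f=\bar g$. A fixed point of $\bar g$ is fixed by $\bar g^2=g^2$, so it exists only if $g^2=1$. For even $g$ the two actions agree. For odd $g$ we have $\chi_\epsilon(g)=\sum_k(-1)^k\tr(g^*|H^k(\M))$, which is zero by (c) since $g$ has no fixed points. \qed

\medskip

{\bf Remark.} This reduction and its proof are due to Felder and Veselov \cite{FV}. For the symmetric group a similar argument was given by Cohen and Taylor \cite{CT}.

\section*{The fixed set of an involution.}

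Fix an involution $\sigma$, with centraliser $C(\sigma)$. The solutions of $\sigma\bar z=z$ are the points $z=ix+y$ with $x\in V_1$, $y\in V_2$, and for them $(\alpha,z)=i(\alpha_1,x)+(\alpha_2,y)$. Thus the map $ix+y\mapsto x+y$ identifies the fixed set of $\bar\sigma$ in $\M$ with
$$
F=V\setminus\bigcup_{\alpha\in R}L_\alpha,\qquad
L_\alpha=\{\alpha_1,\alpha_2\}^\perp=\{\alpha,\sigma\alpha\}^\perp .
$$
The identification commutes with $C(\sigma)$, so this group acts freely on $F$.

The root system $R_0=R_1\cup R_2=\{\alpha\in R:\sigma\alpha=\pm\alpha\}$ defines a reflection group $G_0\subset C(\sigma)$, whose mirrors are the $L_\alpha$ with $\alpha\in R_0$. All the other $L_\alpha$ have codimension two. Choose an open chamber $D\subset V$ of $G_0$, and let $\Gamma$ be its stabiliser in $C(\sigma)$. The group $C(\sigma)$ permutes the chambers of $G_0$, and its subgroup $G_0$ does so simply transitively. Therefore
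\begin{equation}\label{count}
|C(\sigma)|=|G_0|\,|\Gamma|,\qquad \chi(\sigma)=e(F)=|G_0|\,e(D\cap F).
\end{equation}
Since $D$ is convex, it contains a point $p$ fixed by $\Gamma$, namely the barycentre of any $\Gamma$-orbit in $D$. Let $\mathcal L$ be the set of those subspaces $L_\alpha$ which meet $D$, so that
$$
D\cap F=D\setminus\bigcup_{L\in\mathcal L}L .
$$
By the {\it half-turn} $w_L$ we mean the linear map equal to $1$ on $L$ and to $-1$ on $L^\perp$.

\begin{proposition}\label{key}
\begin{enumerate}
\item[(i)] For every $L\in\mathcal L$ we have $w_L\in\Gamma$, and hence $p\in L$.
\item[(ii)] Every intersection of members of $\mathcal L$ has even codimension.
\end{enumerate}
\end{proposition}

{\bf Proof.} Let $K$ be an intersection of some of the $L_\alpha$, and suppose that $K$ meets $D$. Then $R_K=R\cap K^\perp$ is a $\sigma$-invariant root system spanning $K^\perp$. No mirror of $G_0$ meets $D$, so none contains $K$. In other words,
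\begin{equation}\label{free}
\sigma\beta\ne\pm\beta\quad\text{for all }\beta\in R_K .
\end{equation}

(i) Take $K=L$. The system $R_L$ has rank two, so its reflection group is dihedral. By (\ref{free}), $\sigma$ permutes the mirrors of this group without fixing any, so their number is even. A dihedral group with an even number of mirrors contains the rotation through $\pi$; thus $w_L\in G$. This element commutes with $\sigma$ because $\sigma L=L$, and it preserves the chamber $D$ because it fixes a point of $D$. So $w_L\in\Gamma$. In particular $w_Lp=p$, that is, $p\in L$.

(ii) By (i), any intersection $K$ of members of $\mathcal L$ contains $p\in D$, so (\ref{free}) holds. No root of $R_K$ lies in $V_1=V_2^\perp$, so we can choose $u\in V_2$ orthogonal to none of them. Since $\sigma u=u$, the involution $\sigma$ preserves the positive system $\{\beta\in R_K:(\beta,u)>0\}$, and hence permutes its simple roots. By (\ref{free}) it fixes none of them. Their number, which is the codimension of $K$, is therefore even. \qed

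\medskip

{\bf Remark.} The group $\Gamma$ is well known. The splitting $C(\sigma)=G_0\rtimes\Gamma$ is an instance of a lemma of Howlett \cite{Howlett}; see \cite[Prop.~2.4]{Serre}. For Weyl groups, the description of $\Gamma$ by products of the reflections in $\alpha$ and $\sigma\alpha$, which is the closest precedent for part (i), is familiar from the theory of real reductive groups; see \cite[\S3]{Vogan} and \cite[\S7.3]{Rieken}. The spaces $iV_1\oplus V_2$ and their chambers also appear in Looijenga's work on real simple singularities \cite{Looijenga}.

\section*{Special involutions and the main formula.}

We can now compute the character of $\sigma$.

\begin{proposition}\label{char}
The involution $\sigma$ is special if and only if $\mathcal L$ is empty. If $\sigma$ is special, then $C(\sigma)=G_0$ and $\chi(\sigma)=|C(\sigma)|$. Otherwise $\chi(\sigma)=0$.
\end{proposition}

{\bf Proof.} The group $G_0$ permutes the $L_\alpha$ and is transitive on its chambers. So $\mathcal L$ is empty if and only if each $L_\alpha$ lies in the union of the mirrors of $G_0$, and hence, being a linear subspace, in one of them. This says that each space $L_\alpha^\perp=\operatorname{span}(\alpha_1,\alpha_2)$ contains a root from $R_0$. The eigenvectors of $\sigma$ in this space are the non-zero multiples of $\alpha_1$ and of $\alpha_2$, so this is exactly the condition for $\sigma$ to be special.

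If $\mathcal L$ is empty, then $D\subset F$. As $\Gamma$ acts freely on $F$ and fixes $p$, it is trivial. Since $e(D)=1$, formulae (\ref{count}) give $\chi(\sigma)=|G_0|=|C(\sigma)|$.

Suppose that $\mathcal L$ is not empty. For open semialgebraic sets the Mayer--Vietoris sequence gives $e(A\cap B)=e(A)+e(B)-e(A\cup B)$. Applying this repeatedly to the intersection $D\cap F$ of the sets $D\setminus L$, we get
$$
e(D\cap F)=\sum_{\emptyset\ne I\subseteq\mathcal L}(-1)^{|I|-1}\,e(D\setminus K_I),
\qquad K_I=\bigcap_{L\in I}L .
$$
By Proposition \ref{key}, $K_I$ contains $p$ and has even codimension $d\ge2$. Since $D$ is open and convex, rescaling along the rays from $p$ shows that $D\setminus K_I$ is homotopy equivalent to $V\setminus K_I$, and so to the odd-dimensional sphere $S^{d-1}$. Every term of the sum is therefore zero, and $\chi(\sigma)=0$. \qed

\medskip

For example, let $G=S_n$ and let $\sigma$ be a product of $k$ disjoint transpositions. Then $D$ can be viewed as the set of configurations of $k$ points $z_1,\dots,z_k$ in the upper half-plane and $n-2k$ real points in a fixed order. The set $\mathcal L$ consists of the diagonals $z_a=z_b$, and at $p$ all the $z_a$ coincide. So $\sigma$ is special only for $k\le1$, in agreement with \cite{FV}.

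Putting the three propositions together, we obtain the result of Felder and Veselov.

\begin{theorem}
For every finite Coxeter group $G$,
$$
H^*(\M)=\sum_{\sigma\in X_G}\bigl(2\Ind_{\langle\sigma\rangle}^G(1)-\rho\bigr),\qquad
H^*_\epsilon(\M)=\sum_{\sigma\in X^\epsilon_G}\bigl(2\Ind_{\langle\sigma\rangle}^G(1)-\rho\bigr).
$$
\end{theorem}

{\bf Proof.} For an involution $\sigma\ne1$, the character of $\Ind_{\langle\sigma\rangle}^G(1)$ is $|G|/2$ at the identity, $|C(\sigma)|/2$ on the class of $\sigma$, and zero elsewhere. Hence the character of $2\Ind_{\langle\sigma\rangle}^G(1)-\rho$ is $|C(\sigma)|$ on the class of $\sigma$ and zero elsewhere. The same holds for $\sigma=1$, when this representation is $\rho$. By Propositions \ref{lef} and \ref{char}, the two sides of each formula have the same character. \qed

\medskip

Each summand contains the trivial representation with multiplicity one. Also, if $\mathcal L$ is not empty then $\Gamma$ contains a half-turn. This gives the following.

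\begin{corollary}\label{cor}
The space of invariants $H^*(\M)^G$ has dimension $|X_G|$. An involution $\sigma$ is special if and only if $C(\sigma)=G_0$.
\end{corollary}

The first statement is in \cite{FV}. The second is a form of the main theorem of \cite{PR}, proved there case by case.

\section*{Invariant classes and the braid groups.}

The space $H^*(\M)^G=H^*(\M/G)$ is the cohomology of the Brieskorn braid group of $G$. Felder and Veselov conjectured an explicit basis of it, and verified this except in types $E_7,E_8,F_4,H_3,H_4$. These types were settled by computer in \cite{DPR1}, and a case-by-case proof by hand was given in \cite{DPR2}. We show that the conjecture follows uniformly from the results above.

For a subspace $U\subseteq V$ spanned by roots, let $G_U$ be the reflection group of $R\cap U$. Let $A_U$ be the span of the products $\omega_{\beta_1}\cdots\omega_{\beta_k}$ in which the roots $\beta_j$ form a basis of $U$. Let $\Omega_U$ be this product for a simple system of $R\cap U$; it is well defined up to sign and the action of $G_U$.

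We need two more classical facts. By Brieskorn's lemma \cite{Brieskorn}, $H^*(\M)=\bigoplus_U A_U$, and $A_U$ is naturally the top cohomology of the complement for the group $G_U$ acting on $U$. Next, an element of $G$ which fixes a subspace pointwise is a product of reflections which do so \cite[1.12]{Hum}. Consequently $\sigma\mapsto V^-(\sigma)$ is a bijection from the involutions of $G$ to those $U$ on which some element of $G_U$ acts as $-1$.

\begin{proposition}
The $G$-symmetrisations of the classes $\Omega_{V^-(\sigma)}$, $\sigma\in X_G$, form a basis of $H^*(\M)^G$. In particular the Poincar\'e polynomial of $\M/G$ is $\sum_{\sigma\in X_G}t^{\dim V^-(\sigma)}$.
\end{proposition}

{\bf Proof.} We first check that $A_U$ is spanned by the $G_U$-orbit of $\Omega_U$. For this we may assume $U=V$. Let $\beta_1,\dots,\beta_k$ be roots forming a basis. In the torus given by $(\beta_j,z)\ne0$, $j=1,\dots,k$, the class $\omega_{\beta_1}\cdots\omega_{\beta_k}$ is a non-zero multiple of the Poincar\'e dual of the real cone $(\beta_j,z)>0$, which is a closed submanifold. This cone meets the open subset $\M$ in a disjoint union of chambers of $G$. By the same observation applied to simple systems, the dual of each chamber is a multiple of a translate of $\Omega_V$. The claim follows.

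Call $U$ {\it good} if the symmetrisation of $\Omega_U$ over $G$ is non-zero. Since the sum of the $A_U$ is direct, we may equivalently symmetrise over the stabiliser of $U$. By the previous paragraph these symmetrisations, one for each $G$-orbit of good subspaces, form a basis of the invariants. We prove by induction on $\dim V$ that the good subspaces are exactly the $V^-(\sigma)$ with $\sigma$ special.

Let $U\ne V$, and apply the induction hypothesis to $G_U$ acting on $U$. The involution $-1$ is special in any group containing it. So the $G_U$-symmetrisation of $\Omega_U$ is non-zero if and only if $U=V^-(\sigma)$ for some involution $\sigma\in G$. Only such a $U$ can be good, and its stabiliser is $C(\sigma)$.

If $\sigma$ is special, then $C(\sigma)=G_0$ is the product of $G_U$ and a group acting trivially on $U$, so $U$ is good. If it is not, choose $L=L_\alpha\in\mathcal L$. The half-turn $w_L$ preserves $D$, so it permutes the simple roots of $R_1$ determined by $D$, which form a basis of $U$. It acts on $U$ as the reflection in $\alpha_1$, so this permutation is odd. With this simple system $w_L\Omega_U=-\Omega_U$, and $U$ is not good.

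It remains to consider $U=V$. By Corollary \ref{cor} there are $|X_G|$ orbits of good subspaces. We have matched the orbits of proper ones with the elements of $X_G$ other than $-1$. Hence $V$ is good if and only if $-1\in G$, which completes the induction. \qed

\medskip

{\bf Remark.} The reduction to the top degree and the use of an odd permutation of simple roots are taken from \cite{DPR1}, where the permutation is found by inspection. The relation between chambers and logarithmic forms is classical; compare \cite{VG}.

\section*{Concluding remarks.}

The two features of the character which are singled out as surprising in \cite{FV} both come from the point $p$. If $p\in F$, the freeness of the action forces $\chi(\sigma)=|C(\sigma)|$. If $p\notin F$, it is the common point of the removed subspaces, and $\chi(\sigma)=0$.

The same convexity argument shows that the half-turns $w_L$, $L\in\mathcal L$, generate $\Gamma$. They generate a group $\Gamma'$ acting on $V_2$ as a reflection group, whose mirrors $L\cap V_2$ are permuted by $\Gamma$. Choose a chamber $E\subset V_2$ of $\Gamma'$ such that the convex set $D\cap(V_1+E)\subset F$ is not empty. Any $\gamma\in\Gamma$, multiplied by a suitable element of $\Gamma'$, preserves this set. The product then has a fixed point in $F$, so it is the identity. Thus $C(\sigma)$ is generated by reflections and half-turns, a result which Serre \cite[Th.~1.1]{Serre} obtained case by case.

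Our proof depends on real chambers throughout. It leaves open the problem, raised in \cite{FV} and \cite{DPR2}, of finding an analogue of (\ref{F1}) for complex reflection groups.

\end{document}
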